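\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf On the energy equality for the 3D Navier--Stokes equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Onsager-type criteria for the energy equality for the 3D Navier--Stokes equations with Dirichlet conditions in an arbitrary open set. Nothing is assumed on the boundary or on the pressure. The solutions are very weak with bounded kinetic energy, and finiteness of the dissipation is part of the conclusion.

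A single statement covers the Onsager class $L^3W^{1/3,3}$, the H\"older classes $L^{2/(1+\alpha)}C^{0,\alpha}$, the Shinbrot class, and the Onsager-critical conditions on the gradient. Its proof rests on a self-adjoint solenoidal filter whose width vanishes at the boundary.

We also show that distributional solutions have locally finite dissipation under a condition on the vorticity which is strictly weaker than Onsager's in terms of scaling.
\end{abstract}

\section{Introduction}
Let $\Omega\subseteq\R^3$ be any non-empty open set and let $0<T<\infty$. We study the initial boundary value problem
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tu-\Delta u+(u\cdot\nabla)\,u+\nabla\pi&=0&&\text{in }\Omega\times(0,T),\\
\Div u&=0&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
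The weak solutions of Leray~\cite{Ler} and Hopf~\cite{Hop} exist in this generality. It is not known whether all of them satisfy the energy equality
\begin{equation}\label{eq:EE}
\frac12\int_\Omega|u(t)|^2\dd x+\int_0^t\!\int_\Omega|\nabla u|^2\dd x\dd\tau=\frac12\int_\Omega|u_0|^2\dd x\qquad\forall\,t\in[0,T].
\end{equation}
The classical sufficient conditions are $u\in L^4(0,T;L^4(\Omega))$, due to Lions~\cite{Lio} and Prodi~\cite{Pro}, and that of Shinbrot~\cite{Shi},
\begin{equation}\label{eq:Shinbrot}
u\in L^p(0,T;L^q(\Omega)),\qquad\frac1p+\frac1q=\frac12,\qquad q\ge4.
\end{equation}

When there is no boundary, one third of a derivative in $L^3$ is enough, as predicted by Onsager; see Constantin, E, and Titi~\cite{CET} and Cheskidov, Constantin, Friedlander, and Shvydkoy~\cite{CCFS}. Those proofs use convolution in space, which does not respect the Dirichlet condition. Cutting off near the wall brings in the pressure, as in the work of Bardos and Titi~\cite{BT} and Drivas and Nguyen~\cite{DN} on the Euler equations. For~\eqref{eq:NS} in smooth domains, Cheskidov, Friedlander, and Shvydkoy~\cite{CFS} and Farwig and Taniuchi~\cite{FT} used powers of the Stokes operator instead, and reached smaller spaces with Onsager's scaling. Berselli, Kaltenbach, and R\r{u}\v{z}i\v{c}ka~\cite{BKR} treated H\"older classes in the half-space.

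Our starting point is the paper of Berselli and Chiodaroli~\cite{BC}, set in smooth bounded domains. They give criteria on $\nabla u$ for Leray--Hopf solutions and compare them, by scaling, with Onsager's conjecture. Following Galdi~\cite{Gal19}, they also show that~\eqref{eq:Shinbrot} implies~\eqref{eq:EE} for very weak solutions, whose dissipation is not assumed to be finite. Some condition is needed for such solutions, at least in the periodic case, by the examples of Buckmaster and Vicol~\cite{BV}.

We prove that Onsager's condition itself suffices for the Dirichlet problem, together with a whole scale of conditions which joins it to those of~\cite{BC}. This holds for very weak solutions and in every open set. Put
\[
d(x):=\min\{1,\dist(x,\R^3\setminus\Omega)\},
\]
with $d\equiv1$ if $\Omega=\R^3$, and extend all fields by zero outside $\Omega$. For $0\le s\le1$ and $1<q\le\infty$, let $X^{s,q}$ be the space of fields on $\Omega$ with finite norm
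\[
\|u\|_{X^{s,q}}:=\|u\|_{W^{s,q}(\R^3)}+\|d^{-s}u\|_{L^q(\Omega)}.
\]
In a bounded Lipschitz domain the second term is controlled by the first one, by Hardy's inequality. In any domain $X^{0,q}=L^q(\Omega)$, and for $s>0$ the space $X^{s,\infty}$ consists of the bounded $s$-H\"older fields on $\overline\Omega$ which vanish on $\partial\Omega$. The spaces $H$ and $V$ and the notion of solution are given in Section~\ref{sec:setting}.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be an arbitrary open set, let $u_0\in H$, and let $u$ be a finite-energy very weak solution of~\eqref{eq:NS}. Let $0\le s\le1$ and $1<q\le\infty$ satisfy $s-\frac3q\ge-\frac34$, and assume that
\begin{equation}\label{eq:range}
u\in L^p(0,T;X^{s,q}),\qquad
\frac1p=\min\Big\{\frac{1+s}2-\frac1q,\ \ \frac{3+2s}5-\frac6{5q},\ \ 1+s-\frac3q\Big\}.
\end{equation}
Then $u\in C([0,T];H)\cap L^2(0,T;V)$ and the energy equality~\eqref{eq:EE} holds.
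\end{theorem}

The restriction on $s-3/q$ says that $W^{s,q}\subset L^4_{loc}$, and it reduces to $q\ge4$ when $s=0$. In particular, each of the following conditions is sufficient:
\begin{itemize}
\item[(i)] $u\in L^3(0,T;X^{1/3,3})$, which is Onsager's condition;
\item[(ii)] $u\in L^{\frac2{1+\alpha}}(0,T;C^{0,\alpha}(\overline\Omega))$ and $u=0$ on $\partial\Omega$, for some $0<\alpha\le1$;
\item[(iii)] the Shinbrot condition~\eqref{eq:Shinbrot};
\item[(iv)] $u\in L^{\frac q{2q-3}}(0,T;X^{1,q})$ with $\frac{12}7\le q\le\frac95$, or $u\in L^{\frac{5q}{5q-6}}(0,T;X^{1,q})$ with $q\ge\frac95$.
\end{itemize}
To our knowledge, (i) is new even for Leray--Hopf solutions in a ball. In case (iii) the bound on the kinetic energy need not be assumed; see Proposition~\ref{prop:Shinbrot}.

In the proof, convolution is replaced by the solution operator $u\mapsto w$ of
\begin{equation}\label{eq:filter-intro}
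w+\curl(\ell^2\curl w)=u,\qquad\ell(x)\simeq\eps\,d(x).
\end{equation}
This is a solenoidal, variable-width version of the differential filter which Germano~\cite{Ger} introduced in large eddy simulation. Since $\ell$ vanishes linearly at $\partial\Omega$, equation~\eqref{eq:filter-intro} needs no boundary condition, and its $L^q$ estimates do not depend on the shape of $\Omega$. Yet the filter is symmetric, it preserves the no-slip condition, and it is coercive against the viscous term. Hence it can be used as a test function, and the pressure never appears.

Our second result concerns the first of the three quantities in~\eqref{eq:range}, which is Shinbrot's for $s=0$. For $s=1$ and $2\le q<\infty$ it is not the smallest one. Nevertheless, it is enough to make the dissipation locally finite.

\begin{theorem}\label{thm:dissipation}
Let $u\in L^2_{loc}(\Omega\times(0,T))$ be a distributional solution of the Navier--Stokes equations such that
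\begin{equation}\label{eq:line}
\curl u\in L^p_{loc}(0,T;L^q_{loc}(\Omega)),\qquad\frac1p+\frac1q=1,\qquad2\le q<\infty.
\end{equation}
Then $\nabla u\in L^2_{loc}(\Omega\times(0,T))$ and $\curl u\in L^\infty_{loc}(0,T;L^1_{loc}(\Omega))$.
\end{theorem}

\begin{remark}
Both results are conditional. We do not decide whether~\eqref{eq:EE} holds for every Leray--Hopf solution, and we do not prove that the exponents in~\eqref{eq:range} are optimal.
\end{remark}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:dissipation} in Section~\ref{sec:dissipation}.

\section{Functional setting and comparison with earlier results}\label{sec:setting}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$. The norm of $L^p$ in time and $L^q$ in space is $\|\cdot\|_{p,q}$. For $0<s<1$, $W^{s,q}$ is the Sobolev--Slobodeckij space, and $W^{s,\infty}=C^{0,s}$. Condition~\eqref{eq:range} only means that $t\mapsto\|u(t)\|_{X^{s,q}}$ is in $L^p(0,T)$. We use the convention $(f\otimes g,\nabla\phi)=((f\cdot\nabla)\phi,g)$.

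\subsection{On weak and very weak solutions}
Let $H$ and $V$ be the closures, in $L^2(\Omega)$ and in $H^1(\Omega)$ respectively, of the smooth solenoidal fields with compact support in $\Omega$. The Stokes operator $A$ is the non-negative self-adjoint operator in $H$ associated with the form $(\nabla v,\nabla\phi)$ on $V$. It is defined for every open set, and $D(A)$ is dense in $V$; see Sohr~\cite{Soh}.

\begin{definition}\label{def:vw}
A finite-energy very weak solution of~\eqref{eq:NS} is a field $u\in L^\infty(0,T;H)\cap L^2(0,T;L^4(\Omega))$ such that, for all $\phi\in D(A)$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:vw}
(u(t),\phi)=(u_0,\phi)+\int_0^t\big[(u\otimes u,\nabla\phi)-(u,A\phi)\big]\dd\tau.
\end{equation}
\end{definition}

After a change on a null set of times, $u$ is weakly continuous from $[0,T]$ to $H$, and~\eqref{eq:vw} holds for every $t$. We always use this representative. Every Leray--Hopf solution is a solution in this sense. In a smooth bounded domain $D(A)=H^2(\Omega)\cap V$, and~\eqref{eq:vw} is the formulation used in~\cite{Ama,BC}. The requirement $u\in L^2(0,T;L^4(\Omega))$ gives a meaning to~\eqref{eq:vw} in rough domains. It costs nothing in Theorem~\ref{thm:main}, since it follows from~\eqref{eq:range} and the energy bound by the Gagliardo--Nirenberg inequality.

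A \emph{distributional solution} is a solenoidal field $u\in L^2_{loc}(\Omega\times(0,T))$ which satisfies the momentum equation against solenoidal test fields in $C^\infty_0(\Omega\times(0,T))$.

It will be enough to consider the exponents for which the first quantity in~\eqref{eq:range} is the smallest.

\begin{lemma}\label{lem:reduction}
In Theorem~\ref{thm:main} one may assume that
\begin{equation}\label{eq:core}
\frac4q-1\le s\le1-\frac2q,\qquad\frac1p=\frac{1+s}2-\frac1q.
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa=s-3/q\in[-3/4,1]$ and $1/\bar q=\min\{1+\kappa,(1-\kappa)/5\}$. Then~\eqref{eq:range} reads
\[
\frac1p=\frac{1+\kappa}2+\frac12\min\Big\{\frac1q,\frac1{\bar q}\Big\},
\]
and~\eqref{eq:core} is equivalent to $q\ge\bar q$. Suppose that $q<\bar q$. Then $\kappa<1$, so $\bar q<\infty$, and $\bar s:=\kappa+3/\bar q$ lies in $[0,s)$. The pair $(\bar s,\bar q)$ satisfies~\eqref{eq:core} with the same $p$, so it suffices to show that $X^{s,q}\subset X^{\bar s,\bar q}$.

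The embedding $W^{s,q}(\R^3)\subset W^{\bar s,\bar q}(\R^3)$ is Sobolev's. Cover $\Omega$ by balls $B_i=B(x_i,r_i)$, $r_i=d(x_i)/2$, with bounded overlap. The scaled Sobolev inequality gives
\[
r_i^{-\bar s}\|u\|_{L^{\bar q}(B_i)}\le C\big([u]_{W^{s,q}(B_i)}+r_i^{-s}\|u\|_{L^q(B_i)}\big),
\]
where $[\,\cdot\,]$ is the seminorm. Since $d\simeq r_i$ on $B_i$ and $q<\bar q$, summing over $i$ gives $\|d^{-\bar s}u\|_{\bar q}\le C\|u\|_{X^{s,q}}$.
\end{proof}

\subsection{Comparison with earlier results}
\subsubsection{Onsager and H\"older classes}
The conditions of~\cite{CFS} and~\cite{FT} correspond to $p=3$ with $(s,q)=(\frac56,2)$ and $(s,q)=(\frac12,\frac{18}7)$. Both spaces are strictly contained in $X^{1/3,3}$. For Leray--Hopf solutions in $\R^3$, the exponents~\eqref{eq:range} come from~\cite{CCFS} by interpolation with the energy class, and Cheskidov and Luo~\cite{CL20} have refined part of the range to weak spaces in time. Thus the exponents are not new. Theorem~\ref{thm:main} shows that nothing is lost in them when a wall of any shape is added and the assumption of finite dissipation is removed.

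In~\cite{BC} the space $C^{0,1/3}(\overline\Omega)$ enters through a comparison of scalings with its proper subspace $W^{1,9/2}(\Omega)$. Case (ii) gives a criterion in the H\"older space itself, namely $u\in L^{3/2}(0,T;C^{0,1/3}(\overline\Omega))$.

\subsubsection{Conditions on the gradient}
For $\frac{12}7\le q\le3$, case (iv) has the exponents of~\cite[Theorem~1]{BC}. For $q>3$ the exponent $\frac{5q}{5q-6}$ is smaller than the exponent $1+\frac2q$ found there. It is known for Leray--Hopf solutions, and for the Euler equations on the torus; see~\cite{BG,WWWY} and the references therein. For $\frac32<q<\frac{12}7$, which we do not cover, a Leray--Hopf solution satisfying the condition of~\cite{BC} lies in the Lions--Prodi class by interpolation.

\subsection{On the three exponents}
The following count is heuristic and is not used in the proofs. Consider a flow with length scale $r\ll1$ which carries a total energy flux of order one through that scale. There are three extreme ways of doing so:
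\begin{itemize}
\item on a tube of radius $r$ and length $1$, with speed $r^{-1}$, for a time $r^2$;
\item on a ball of radius $r$, with speed $r^{-3/2}$, for a time $r^{5/2}$;
\item on a ball of radius $r$, with speed $r^{-1}$, for a time $r$.
\end{itemize}
The $L^pW^{s,q}$ norms of these flows are of order one exactly when $1/p$ equals the first, the second, and the third quantity in~\eqref{eq:range}, respectively. The first and the third flow have dissipation of order one, while the second has dissipation $r^{1/2}$. So the second restriction should be needed only to exclude an anomalous flux, and not to bound the dissipation. Theorem~\ref{thm:dissipation} confirms this in the interior for $s=1$: it allows $1/p=1-1/q$, where Onsager's scaling requires $1/p\le1-6/(5q)$.

\section{On the energy equality in an arbitrary domain}\label{sec:main}
Fix $\sigma\in C^\infty(\Omega)$ with
\[
d/C\le\sigma\le d,\qquad|\nabla\sigma|\le1,\qquad|\nabla^2\sigma|\le C/\sigma.
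\]
One can take a small multiple of $\varrho/(1+\varrho)$, where $\varrho$ is the regularized distance of Stein~\cite[Ch.~VI]{Ste}, and $\sigma=1$ if $\Omega=\R^3$. Let $\beta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[
\chi_n(x):=\beta(n\sigma(x))\,\big(1-\beta(|x|/n)\big).
\]
Then $\chi_n\in C^\infty_0(\Omega)$, $|\nabla^k\chi_n|\le C\sigma^{-k}$ for $k=1,2$, and $\chi_n=1$ on any given compact subset of $\Omega$ when $n$ is large. Testing with $\chi_n$ gives the following rule for $F\in W^{1,1}_{loc}(\Omega)$:
\begin{equation}\label{eq:IBP}
F/\sigma\in L^1(\Omega),\quad\Div F\in L^1(\Omega)\qquad\Longrightarrow\qquad\int_\Omega\Div F\dd x=0.
\end{equation}

For small $\eps>0$ put $\ell:=\eps\sigma$, so that $|\nabla\ell|\le\eps$, and define
\begin{equation}\label{eq:L}
Lw:=w-\ell^2\Delta w+\nabla(\ell^2)\times\curl w=w+\curl(\ell^2\curl w)-\ell^2\nabla\Div w.
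\end{equation}
Constants denoted by $C$ do not depend on $\eps$.

\begin{lemma}\label{lem:S}
There is $\eps_0\in(0,\frac12)$ with the following property. For $\eps\le\eps_0$ and $f\in L^2(\Omega)$ there is a unique $w=:Sf\in H^2_{loc}(\Omega)$ such that $w,\ \ell\nabla w\in L^2(\Omega)$ and $Lw=f$. For $0\le s\le1$ and $2\le q\le\infty$,
\begin{equation}\label{eq:S}
\|\ell^{-s}w\|_q+\|\ell^{1-s}\nabla w\|_q\le C\|\ell^{-s}f\|_q,\qquad\|\ell^{2-s}\nabla^2w\|\le C\|\ell^{-s}f\|.
\end{equation}
If $\Div f=0$, then $\Div w=0$.
\end{lemma}
\begin{proof}
Let $R\ge2$. Multiply the fundamental solution $e^{-|z|}/(4\pi|z|)$ of $1-\Delta$ by a cut-off which equals $1$ for $|z|\le R-1$, vanishes for $|z|\ge R$, and has derivatives bounded uniformly in $R$. The result $K$ satisfies $\Delta K=K+E$ away from the origin, with
\[
|K|+|\nabla K|\le Ck_0,\qquad|E|\le Ce^{-R/4}k_0,\qquad k_0(z):=|z|^{-2}e^{-|z|/2}\mathbf 1_{\{|z|\le R\}}.
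\]
For a kernel $k$ write $k[x,y]:=\ell(y)^{-3}k\big((x-y)/\ell(y)\big)$. Assume that $\eps R\le\frac12$. If $y\in\Omega$ and $|x-y|\le R\ell(y)$, then $x\in\Omega$, and $\lambda:=\ell(x)/\ell(y)$ satisfies $|\lambda-1|\le\eps R$. Since $k_0$ is radially decreasing, the integrals of $k_0[x,y]$ in $x$ and in $y$ are both bounded by an absolute constant. By Schur's test, the operator with kernel $k_0[x,y]$ is bounded for each norm $\|\ell^{-s}\cdot\|_q$, with an absolute bound.

Put $Pf(x):=\int_\Omega K[x,y]f(y)\dd y$. Then $LPf=f-Qf$, where
\[
Qf(x)=\int_\Omega\Big\{\big((\lambda^2-1)K[x,y]+\lambda^2E[x,y]\big)f(y)-2\lambda\nabla\ell(x)\times\big((\nabla K)[x,y]\times f(y)\big)\Big\}\dd y.
\]
The kernel of $Q$ is bounded by $C(\eps R+e^{-R/4})k_0[x,y]$. Choose $R$ large, and then $\eps_0$ small, so that $Q$ has norm at most $\frac12$ for all the norms above. Then $w:=P\sum_{n\ge0}Q^nf$ solves $Lw=f$ and satisfies the first estimate in~\eqref{eq:S}. The equation now bounds $\|\ell^{2-s}\Delta w\|$. The second estimate follows by summing the interior $H^2$ estimate over a family of balls of radius comparable to $\ell$ with bounded overlap.

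If $Lw=0$ and $w,\ell\nabla w\in L^2(\Omega)$, we multiply by $w$ and use~\eqref{eq:IBP} to get
\[
\|w\|^2+\|\ell\nabla w\|^2\le C\eps\|w\|\,\|\ell\nabla w\|.
\]
This gives uniqueness for small $\eps_0$.

Finally, let $\Div f=0$ and $\vartheta=\Div w$. By~\eqref{eq:L}, $\vartheta=\Div(\ell^2\nabla\vartheta)$, and by~\eqref{eq:S}, $\ell\vartheta$ and $\ell^2\nabla\vartheta$ are in $L^2(\Omega)$. Rule~\eqref{eq:IBP} with $F=\ell^4\vartheta\nabla\vartheta$ gives
\[
\|\ell\vartheta\|^2+\|\ell^2\nabla\vartheta\|^2\le2\eps\|\ell\vartheta\|\,\|\ell^2\nabla\vartheta\|,
\]
so $\vartheta=0$.
\end{proof}

From now on $\eps\le\eps_0$. Given $u\in H$, we use the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
w:=Su,\qquad\zeta:=\curl w,\qquad\psi:=\ell^2\zeta,\qquad h:=u-w=\curl\psi,\\
\delta_0:=|h|+\ell|\nabla w|,\qquad\delta:=\delta_0+\eps|w|.
\end{gathered}
\end{equation}
The function $\delta_0$ plays the part of the velocity increment at scale $\ell$.

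\begin{lemma}\label{lem:approx}
Let $u\in H\cap W^{s,q}(\R^3)$, with $0\le s\le1$ and $2\le q\le\infty$. Then
\[
\|\ell^{-s}\delta_0\|_q\le C\|u\|_{W^{s,q}(\R^3)}.
\]
If $s<1$ and $q<\infty$, the left-hand side tends to zero as $\eps\to0$. If $u\in V$, then also $\ell\nabla^2w\in L^2(\Omega)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a standard mollifier supported in the unit ball, and set
\[
\bar u(x):=\frac1{\ell(x)^3}\int\rho\Big(\frac{x-y}{\ell(x)}\Big)u(y)\dd y,\qquad\osc u(x):=\frac1{\ell(x)^3}\int_{B(x,\ell(x))}|u(y)-u(x)|\dd y.
\]
The kernel has integral one for each $x$, and its $x$-derivatives of order $k\le2$ are bounded by $C\ell^{-3-k}$. Hence
\[
|u-\bar u|+\ell|\nabla\bar u|+\ell^2|\nabla^2\bar u|\le C\osc u,
\]
and $f:=u-L\bar u$ satisfies $|f|\le C\osc u$. By the uniqueness in Lemma~\ref{lem:S}, $w=\bar u+Sf$. Thus~\eqref{eq:S} gives
\[
\|\ell^{-s}\delta_0\|_q\le C\|\ell^{-s}\osc u\|_q,\qquad\|\ell\nabla^2w\|\le C\|\ell^{-1}\osc u\|.
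\]

It remains to estimate $\osc u$. The case $q=\infty$ is immediate, so let $q<\infty$, and let $\mathcal M$ be the maximal operator. For $s=0$ we use $\osc u\le C\mathcal Mu$ and the fact that $\osc u\to0$ at Lebesgue points. For $s=1$ we use $\osc u\le C\ell\,\mathcal M(\nabla u)$. For $0<s<1$, Jensen's inequality gives
\[
\|\ell^{-s}\osc u\|_q^q\le C\iint_{|x-y|<\eps}\frac{|u(x)-u(y)|^q}{|x-y|^{3+sq}}\dd x\dd y,
\]
which is bounded as claimed and tends to zero.
\end{proof}

In particular $Su\to u$ in $L^2(\Omega)$ for every $u\in H$. Whenever $u\in H$ is such that $w\in V$ and $h/\ell\in L^2(\Omega)$, we define
\[
\cD(u):=\|\nabla w\|^2+\|h/\ell\|^2-2(h/\ell,\nabla\ell\times\zeta).
\]
Since $\|\zeta\|=\|\nabla w\|$ for $w\in V$, and $|\nabla\ell|\le\frac12$, we have
\begin{equation}\label{eq:coercive}
\cD(u)\ge\tfrac12\big(\|\nabla w\|^2+\|h/\ell\|^2\big)\ge\tfrac14\|\delta_0/\ell\|^2.
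\end{equation}

\begin{lemma}\label{lem:V}
We have $(u,Su')=(Su,u')$ for all $u,u'\in H$. If $u\in V$, then $Su\in V$ and $(\nabla u,\nabla Su)=\cD(u)$.
\end{lemma}
\begin{proof}
Let $w'=Su'$. Rule~\eqref{eq:IBP} with $F=\psi\times w'$ gives
\[
(u,w')=(w,w')+(\ell\curl w,\ell\curl w'),
\]
which is symmetric.

Let $u\in V$. By Lemma~\ref{lem:approx} with $s=1$ and $q=2$, the fields $\nabla w$, $\nabla h$, $h/\ell$, $\nabla\psi/\ell$, and $\psi/\ell^2$ are in $L^2(\Omega)$. Therefore
\[
\curl(\chi_n\psi)=\chi_nh+\nabla\chi_n\times\psi\longrightarrow h\qquad\text{in }H^1(\Omega).
\]
These fields are solenoidal and compactly supported, so they belong to $V$. Hence $h\in V$ and $w\in V$. Using~\eqref{eq:IBP} with $F=h\times\zeta$, we find
\[
(\nabla u,\nabla w)=\|\nabla w\|^2+(\curl h,\zeta)=\|\nabla w\|^2+(h,\curl\zeta).
\]
We conclude by inserting $\curl\zeta=\ell^{-2}h-2\ell^{-1}\nabla\ell\times\zeta$.
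\end{proof}

The next lemma takes the place of the commutator estimate of~\cite{CET}.

\begin{lemma}\label{lem:flux}
Let $u\in H\cap L^4(\Omega)$ be such that $w=Su\in V$. Then
\[
|(u\otimes u,\nabla w)|\le C\int_\Omega\frac{\delta^2\delta_0}\ell\dd x.
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. Since $u\in L^4(\Omega)$ is solenoidal and $w\in V$, we have $((u\cdot\nabla)w,w)=0$. Hence
\[
(u\otimes u,\nabla w)=((h\cdot\nabla)w,h)+((w\cdot\nabla)w,h),
\]
and both integrals converge absolutely. The first integrand is bounded by $\delta_0^3/\ell$. For the second one we use $h=\curl\psi$ and $\curl((w\cdot\nabla)w)=(w\cdot\nabla)\zeta-(\zeta\cdot\nabla)w$. As $w\in H^2_{loc}(\Omega)$, these give
\[
(w\cdot\nabla)w\cdot h=\Div F-\ell\,(w\cdot\nabla\ell)\,|\zeta|^2-\ell^2(\zeta\cdot\nabla)w\cdot\zeta,
\]
where $F:=\psi\times(w\cdot\nabla)w+\frac12\ell^2|\zeta|^2w$. The last two terms and $|F|/\sigma$ are bounded by
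\[
C\big(\eps\ell|w||\nabla w|^2+\ell^2|\nabla w|^3\big)\le C\delta^2\delta_0/\ell.
\]
By~\eqref{eq:IBP} the divergence has zero integral, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:core}, which forces $q\ge3$, and set
\[
c:=\frac q{q-2}\quad(c:=1\text{ if }q=\infty),\qquad b:=1-sc,\qquad a:=2-(1-s)c.
\]
By~\eqref{eq:core} we have $a\ge0$ and $0\le b\le1$, and
\begin{equation}\label{eq:abc}
a+b+c=3,\qquad\frac{a+b}2+\frac cq=1,\qquad\frac b2+\frac cp=1.
\end{equation}

\emph{Step 1: mollification in time.} This step follows the classical procedure, as in~\cite{Gal00}. Fix $\eps$ and $t\in(0,T]$. Extend $u$ and $N:=u\otimes u$ by zero outside $[0,t]$. Let $j$ be an even, non-negative mollifier in time of width $\eta$, and put $v:=j*u$ and $k:=j*j$. By~\eqref{eq:vw}, for all $\tau\in\R$ and $\phi\in D(A)$,
\begin{equation}\label{eq:mollified}
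(v,A\phi)=-(\partial_\tau v,\phi)+(j*N,\nabla\phi)+j(\tau)(u_0,\phi)-j(\tau-t)(u(t),\phi).
\end{equation}
Since $N\in L^1(\R;L^2(\Omega))$, the map $\phi\mapsto(v(\tau),(I+A)\phi)$ extends to a bounded functional on $V$. By the Riesz theorem it equals $(v^*,(I+A)\phi)$ for some $v^*\in V$. As $I+A$ maps $D(A)$ onto $H$, we get $v(\tau)=v^*$. Thus $v$ is continuous with values in $V$, and~\eqref{eq:mollified} holds for all $\phi\in V$ with $(\nabla v,\nabla\phi)$ on the left.

By Lemma~\ref{lem:V} we can take $\phi=Sv(\tau)$. We integrate over $\R$. The term with $\partial_\tau v$ vanishes because $S$ is symmetric, and we obtain
\begin{equation}\label{eq:eta}
\begin{aligned}
\int_\R\cD(v)\dd\tau={}&\int_\R(j*N,\nabla Sv)\dd\tau\\
&+\int_0^tk(\tau)(u_0,Su(\tau))\dd\tau-\int_0^tk(t-\tau)(u(t),Su(\tau))\dd\tau.
\end{aligned}
\end{equation}
By weak continuity, the second line tends to $\frac12(u_0,Su_0)-\frac12(u(t),Su(t))$ as $\eta\to0$.

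\emph{Step 2: the limit $\eta\to0$.} Let $\gamma:=s(1-s)c$, and define $m,n$ by
\[
\frac1m=\frac{(1-s)c}p,\qquad\frac1n=\frac a2+\frac{(1-s)c}q.
\]
By~\eqref{eq:abc} the conjugate exponents satisfy $\frac1{m'}=\frac b2+\frac{sc}p$ and $\frac1{n'}=\frac b2+\frac{sc}q$. We have the pointwise identities
\[
d^{-\gamma}|N|=|u|^a\big(d^{-s}|u|\big)^{(1-s)c},\qquad d^\gamma|\nabla Sv|=|\nabla Sv|^b\big(d^{1-s}|\nabla Sv|\big)^{sc}.
\]
Together with H\"older's inequality and~\eqref{eq:S}, they give
\begin{equation}\label{eq:duality}
\|d^{-\gamma}N\|_{m,n}\le\|u\|_{\infty,2}^a\|d^{-s}u\|_{p,q}^{(1-s)c},\qquad
\|d^\gamma\nabla Sv\|_{m',n'}\le C_\eps\|\nabla Sv\|_{2,2}^b\|d^{-s}u\|_{p,q}^{sc}.
\end{equation}
Since $b\le1$, it follows from~\eqref{eq:coercive} and~\eqref{eq:eta} that $\int\cD(v)\dd\tau$ is bounded as $\eta\to0$. In the notation~\eqref{eq:notation} we have $Sv=j*w$ and $v-Sv=j*h$. Therefore
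\[
w\in L^2(0,t;V),\qquad h/\ell\in L^2(0,t;L^2(\Omega)),\qquad\int_\R\cD(v)\dd\tau\to\int_0^t\cD(u)\dd\tau,
\]
and, as in~\eqref{eq:duality}, $\|d^\gamma\nabla w\|_{m',n'}<\infty$.

The nonlinear term in~\eqref{eq:eta} equals $\int_0^t(k*N,\nabla w)\dd\tau$. If $s<1$, then $m,n<\infty$, so $d^{-\gamma}k*N\to d^{-\gamma}N$ in $L^mL^n$. If $s=1$, then $q=m=\infty$, $n=1$, and $\gamma=0$; in this case $k*N\to N$ in $L^1(\Omega)$ for a.e.\ $\tau$, with a uniform bound. In both cases we can pass to the limit, and we get
\begin{equation}\label{eq:filtered}
\frac12(u(t),Su(t))+\int_0^t\cD(u)\dd\tau=\frac12(u_0,Su_0)+\int_0^t(u\otimes u,\nabla w)\dd\tau.
\end{equation}

\emph{Step 3: the flux.} Since $\delta_0\le\delta$, $b\le1$, and $b+sc=1$,
\[
\frac{\delta^2\delta_0}\ell\le\delta^a\Big(\frac{\delta_0}\ell\Big)^b\Big(\frac\delta{\ell^s}\Big)^c.
\]
Lemma~\ref{lem:flux}, the bound~\eqref{eq:coercive}, and H\"older's inequality with the exponents~\eqref{eq:abc} now give
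\begin{equation}\label{eq:flux}
\int_0^t|(u\otimes u,\nabla w)|\dd\tau\le C\,\Theta_\eps^{c/p}\Big(\int_0^t\cD(u)\dd\tau\Big)^{b/2},\qquad
\Theta_\eps:=\int_0^t\|\delta\|^{ap/c}\|\ell^{-s}\delta\|_q^p\dd\tau.
\end{equation}
We claim that $\Theta_\eps\to0$ as $\eps\to0$. By~\eqref{eq:S},
\[
\eps\|w\|\le C\eps\|u\|,\qquad\eps\|\ell^{-s}w\|_q\le C\eps^{1-s}\|d^{-s}u\|_q.
\]
With Lemma~\ref{lem:approx}, this shows that the integrand of $\Theta_\eps$ is at most $C\|u\|_{\infty,2}^{ap/c}\|u(\tau)\|^p_{X^{s,q}}$. It also tends to zero for a.e.\ $\tau$. Indeed, $\|\delta\|\to0$, which suffices if $a>0$. If $a=0$, then $q\le4$ and $s\le\frac13$, so that $\|\ell^{-s}\delta\|_q\to0$. The claim follows by dominated convergence.

\emph{Step 4: the limit $\eps\to0$.} By~\eqref{eq:filtered} and~\eqref{eq:flux}, the integral $\int_0^t\cD(u)\dd\tau$ is bounded uniformly in $\eps$, and the last term of~\eqref{eq:filtered} tends to zero. By~\eqref{eq:coercive}, $Su$ is bounded in $L^2(0,t;V)$, and it converges to $u$ in $L^2(0,t;L^2(\Omega))$. Hence $u\in L^2(0,t;V)$, and $Su\rightharpoonup u$ in that space. Lemma~\ref{lem:V} now applies to $u(\tau)$ for a.e.\ $\tau$, and gives
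\[
\int_0^t\cD(u)\dd\tau=\int_0^t(\nabla u,\nabla Su)\dd\tau\longrightarrow\int_0^t\|\nabla u\|^2\dd\tau.
\]
Finally, $Su(t)\to u(t)$ and $Su_0\to u_0$ in $L^2(\Omega)$. So~\eqref{eq:filtered} becomes~\eqref{eq:EE}. In particular $\|u(t)\|$ is continuous, and weak continuity gives $u\in C([0,T];H)$.
\end{proof}

We close the section by removing the energy bound when $s=0$. Together with Theorem~\ref{thm:main}, this extends the result of~\cite{BC} on very weak solutions to every open set.

\begin{proposition}\label{prop:Shinbrot}
Let $u_0\in H$, and let $u\in L^2(0,T;H)$ satisfy~\eqref{eq:Shinbrot} and~\eqref{eq:vw}. Then $u\in L^\infty(0,T;H)$.
\end{proposition}
\begin{proof}
By interpolation $u\in L^2(0,T;L^4(\Omega))$. Let $g:=u$ where $|u|\le\|u(t)\|_q^{p/2}$, and $g:=0$ elsewhere. Then $\|g\|_\infty^2\le\|u\|_q^p$ and $\|u-g\|_4^4\le\|u\|_q^p$. Hence
\[
u\otimes u=N_1+g\otimes u,\qquad N_1\in L^2(0,T;L^2(\Omega)),\qquad g\in L^2(0,T;L^\infty(\Omega)).
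\]
The Galerkin method gives a solution $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$ of the linear problem obtained from~\eqref{eq:vw} by writing $v$ for $u$ and $N_1+g\otimes v$ for $u\otimes u$.

Let $z:=u-v$ and $\|z\|_*:=\|(I+A)^{-1/2}z\|$, and let $z_n$ be the spectral projection of $z$ on $\{A\le n\}$. Testing the equation for $z$ with $(I+A)^{-1}z_n$, we get
\[
\frac12\|z_n(t)\|_*^2+\int_0^t\|z_n\|^2\dd\tau\le\int_0^t\big(\|z_n\|_*^2+\|g\|_\infty\|z\|\,\|z_n\|_*\big)\dd\tau.
\]
Since $\|g\|_\infty\|z\|\in L^1(0,T)$, the norms $\|z_n\|_*$ are bounded uniformly in $n$ and $t$. Letting $n\to\infty$, we obtain the same inequality for $z$. Young's inequality and Gronwall's lemma give $z=0$.
\end{proof}

\section{On the dissipation of distributional solutions}\label{sec:dissipation}
For smooth solutions, the $L^1$ norm of the vorticity $\omega=\curl u$ is controlled by the dissipation, as observed by Constantin~\cite{Con}. Under~\eqref{eq:line}, the dissipation is in turn controlled by a power less than one of that norm. For a distributional solution neither quantity is known to be finite, so we use the two bounds one scale at a time.

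\begin{proof}[Proof of Theorem~\ref{thm:dissipation}]
Fix $\chi\in C^\infty_0(\Omega)$ with $0\le\chi\le1$, and a compact neighborhood $G\subset\Omega$ of its support. Let $\rho$ be an even, non-negative mollifier supported in the unit ball. Let $\rho_j$ be its rescaling to radius $2^{-j}$, where $j$ is always so large that the $2^{-j}$-neighborhood of the support of $\chi$ lies in $G$. Put
\[
u_j:=\rho_j*u,\qquad\omega_j:=\curl u_j,\qquad R_j:=\rho_j*(u\otimes u)-u_j\otimes u_j.
\]
Near the support of $\chi$, the field $\omega_j$ has a representative which is smooth in $x$ and absolutely continuous in $t$, and
\begin{equation}\label{eq:vorticity}
\partial_t\omega_j+(u_j\cdot\nabla)\omega_j-\Delta\omega_j=(\omega_j\cdot\nabla)u_j-\curl\Div R_j.
\end{equation}
Choose $0<t_0<t_1<T$ such that $\omega(t_0)\in L^1(G)$ and $\omega_j(t_0)=\rho_j*\omega(t_0)$ for all $j$. Almost every $t_0$ has these properties. Below, constants may depend on $u,\chi,q,t_0,t_1$, but not on $j$. Set
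\[
I_j(t):=2^{5j}\int\chi(x)^2\int_{|z|<2^{-j}}|u(x+z,t)-u(x,t)|^2\dd z\dd x,\qquad
Y_j:=1+\sup_{[t_0,t_1]}\|\chi^2\omega_j\|_1.
\]

Neither $\nabla u_j$ nor $R_j$ changes when a constant is subtracted from $u$. Hence
\begin{equation}\label{eq:Ij}
\int\chi^2\big(|\nabla u_j|^2+|\nabla^2R_j|\big)\dd x\le CI_j.
\end{equation}
Multiply~\eqref{eq:vorticity} by $\chi^2\omega_j(\mu+|\omega_j|^2)^{-1/2}$, integrate, and let $\mu\to0^+$. The terms with derivatives of $\chi$ are bounded by
\[
\int|\omega_j|\big(|u_j||\nabla\chi^2|+|\Delta\chi^2|\big)\dd x\le\|\chi\omega_j\|^2+C\|u\|^2_{L^2(G)}+C\|\omega\|_{L^1(G)},
\]
and the rest of the viscous term has the favorable sign. Therefore
\begin{equation}\label{eq:first}
Y_j\le C+C\int_{t_0}^{t_1}I_j\dd t,\qquad\text{and in particular}\qquad Y_j\le C4^j.
\end{equation}

We now bound $I_j$ by the vorticity. Since $\widehat\rho(\xi)=\int\rho(x)\cos(\xi\cdot x)\dd x\ge\frac12$ for $|\xi|\le1$,
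\[
\min\{4^j,|\xi|^2\}\le C\sum_{k\ge j}4^{j-k}|\xi|^2|\widehat\rho(2^{-k}\xi)|^2;
\]
to see this, keep only the least $k\ge j$ with $2^k\ge|\xi|$. Plancherel's theorem for $\chi u$ gives
\[
I_j\le C\|u\|^2_{L^2(G)}+C\sum_{k\ge j}4^{j-k}\|\nabla\rho_k*(\chi u)\|^2.
\]
The commutator $\nabla\rho_k*(\chi u)-\chi\nabla u_k$ is bounded in $L^2$ by $C\|u\|_{L^2(G)}$. Splitting the $L^2$ norm of the gradient into those of the curl and the divergence, we get
\[
\|\nabla\rho_k*(\chi u)\|^2\le C\|\chi\omega_k\|^2+C\|u\|^2_{L^2(G)}.
\]
Let $\theta:=2-p\in[0,1)$. Since $p/(1-\theta)=q$, H\"older's inequality gives
\[
\|\chi\omega_k\|^2\le\|\chi^2\omega_k\|_1^\theta\,\|\omega\|^p_{L^q(G)}.
\]
We integrate in time and use~\eqref{eq:line} and~\eqref{eq:first}. The result is
\begin{equation}\label{eq:recursion}
Y_j+\int_{t_0}^{t_1}I_j\dd t\le C\sum_{k\ge j}4^{j-k}Y_k^\theta.
\end{equation}

Let $M(\lambda):=\sup_j2^{-\lambda j}Y_j$. By~\eqref{eq:first}, $M(2)<\infty$. Since $2\theta<2$, inequality~\eqref{eq:recursion} gives $M(\theta\lambda)\le CM(\lambda)^\theta$ for $0\le\lambda\le2$, with $C$ independent of $\lambda$. As $\theta<1$, the sequence $M(2\theta^n)$ is bounded. Letting $n\to\infty$ for each fixed $j$, we obtain $\sup_jY_j<\infty$. Hence $\chi^2\omega\in L^\infty(t_0,t_1;L^1(\Omega))$. By~\eqref{eq:recursion} and~\eqref{eq:Ij}, the fields $\chi\nabla u_j$ are bounded in $L^2(\Omega\times(t_0,t_1))$, so $\chi\nabla u$ belongs to that space.
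\end{proof}

\end{document}
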